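\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\,d\mathrm{v}}

\begin{document}

\title{The Dirac and Chern--Simons actions in spectral asymptotics with an arbitrary Hermitian weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine the eigenvalue problem $Lv=\lambda Wv$ on a closed 3-manifold, where $L$ is any elliptic self-adjoint first order $2\times2$ differential operator and $W$ is any smooth Hermitian matrix-function. The weight may degenerate or be indefinite; in the latter case eigenvalues are counted with signs. Downes and Vassiliev identified the second asymptotic coefficient of the counting function with the massless Dirac action, assuming a trace-free principal symbol, zero subprincipal symbol, a positive scalar weight and few periodic trajectories. We remove all four assumptions. In general the second term consists of a Dirac action, a potential term, a Chern--Simons action and an explicit integral over periodic trajectories. For nonnegative weights this gives a necessary and sufficient condition for classical two-term asymptotics.
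\end{abstract}

\section{Main result}
\label{s:main}

Let $M$ be a connected closed 3-manifold and let $L$ be a first order differential operator with smooth coefficients on $\mathbb C^2$-valued half-densities over $M$. We require only that $L$ be formally self-adjoint and elliptic, the latter meaning $\det L_\mathrm{prin}(x,p)\ne0$ for $p\ne0$. In local coordinates
\begin{equation}
\label{operator}
L=-i(L_\mathrm{prin})_{p_\alpha}\frac\partial{\partial x^\alpha}-\frac i2(L_\mathrm{prin})_{x^\alpha p_\alpha}+L_\mathrm{sub}\,,
\end{equation}
where the principal and subprincipal symbols are Hermitian. Our subject is the eigenvalue problem
\begin{equation}
\label{problem}
Lv=\lambda Wv
\end{equation}
with an arbitrary smooth Hermitian $2\times2$ matrix-function $W(x)$.

By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, the eigenvalues of $L-sW$, $s\in\mathbb R$, form real analytic branches $\mu_k(s)$ with an analytic orthonormal basis of eigenfunctions $v_k(s)$, and $\mu_k'=-\int_Mv_k^*Wv_k\,dx$. For $\lambda>0$ the \emph{counting function} is
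\begin{equation}
\label{counting}
N(\lambda):=\#\{k:\mu_k(0)>0>\mu_k(\lambda)\}-\#\{k:\mu_k(0)\le0\le\mu_k(\lambda)\}.
\end{equation}
If $W\ge0$, this is the ordinary number of eigenvalues of \eqref{problem} in $(0,\lambda)$, multiplicities included. (The only exception is the singular case in which $Lv=Wv=0$ for some $v\not\equiv0$, so that every $\lambda$ is an eigenvalue.) If $W$ is indefinite, an eigenvalue is counted according to the direction in which its branch crosses zero; for a transversal crossing this is the sign of $\int_Mv^*Wv\,dx$. In all cases $-N(\lambda)-\dim\ker L$ is the spectral flow of $L-sW$, $0\le s\le\lambda$.

Downes and Vassiliev \cite{DV} treated the case $\tr L_\mathrm{prin}=0$, $L_\mathrm{sub}=0$, $W=wI$, $w>0$. If periodic trajectories have measure zero, then
\begin{equation}
\label{twoterm}
N(\lambda)=a\lambda^3+b\lambda^2+o(\lambda^2)\quad\text{as}\quad\lambda\to+\infty,
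\end{equation}
and they proved that $2\pi^2b$ is the massless Dirac action of a spinor field determined by $L$ and $w$.

Beyond this case there are two groups of results. When $W$ is positive definite one can pass to $W^{-1/2}LW^{-1/2}$. Under the nonperiodicity condition, the theory of Chervova, Downes and Vassiliev \cite{CDVa}, see also \cite{ASV}, then gives \eqref{twoterm} with $b$ written as an integral over phase space involving derivatives of the eigenvectors of the principal symbol. This coefficient has been expressed geometrically for operators of Dirac type \cite{CDVb,AFV,LS}, and for the Dirac operator itself the third coefficient is known too \cite{CV}. A trace formula and Weyl law for Dirac operators on stationary spacetimes are given in \cite{Islam}. At the other extreme, when $L$ is a Dirac operator and $W$ is trace-free, Taubes \cite{Taubes} showed that the spectral flow is governed by the Chern--Simons action, and Savale \cite{Savale} reduced the remainder to $o(\lambda^{3/2})$. We know of no two-term result for general weights between these extremes, even for a scalar weight with zeros.

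Our aim is to determine the second term for every $L$ and every $W$. We start by listing the geometric objects in which the answer is expressed. The algebraic statements in this list are verified in Section~\ref{s:spinor}.

\medskip
\textbf{Geometric object 1: the \emph{metric and orientation.}}
The formula $\det L_\mathrm{prin}=-g^{\alpha\beta}p_\alpha p_\beta$ defines a Riemannian metric. We use it to identify vectors with covectors and half-densities with functions, and we denote the inner product by a dot and the volume element by $d\mathrm v$. One can always write
\begin{equation}
\label{R}
L_\mathrm{prin}(x,p)=R(x)\,\sigma(p)\,R^*(x),\qquad R:M\to\mathrm{SL}(2,\mathbb C),
\end{equation}
with a trace-free Hermitian reference symbol $\sigma(p)=\sigma^\alpha(x)p_\alpha$. We fix any such pair $\sigma$, $R$ and orient $M$ so that
\begin{equation}
\label{clifford}
\sigma(p)\sigma(p')=(p\cdot p')I+i\sigma(p\times p').
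\end{equation}
In the language of \cite{DV}, the topological charge is $+1$. By $D=-i\sigma^\alpha\nabla_\alpha$ we denote the massless Dirac operator with Pauli matrices $\sigma^\alpha$, see Appendix~\ref{a:dirac}.

\medskip
\textbf{Geometric object 2: the \emph{potentials.}}
Write $R^{-*}:=(R^*)^{-1}$. The formulae
\begin{gather}
\label{potentials}
R^{-1}WR^{-*}=wI+\sigma(\theta),\qquad R^{-1}LR^{-*}=D+VI+\sigma(A),\\
U:=\tfrac12\tr(R^{-1}L_\mathrm{sub}R^{-*}),\qquad B:=*\,d\theta\notag
\end{gather}
define real functions $w$, $V$, $U$ and real 1-forms $\theta$, $A$, $B$. We have $W\ge0$ if and only if $w\ge|\theta|$.

\medskip
\textbf{Geometric object 3: the \emph{pair of spinor fields.}}
Put
\begin{equation}
\label{spinors}
\xi:=wR^*\begin{pmatrix}1\\0\end{pmatrix},\qquad\eta:=wR^{-1}\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
If $L_\mathrm{prin}$ is trace-free, then $R$ is unitary and $\xi=\eta$. We shall need the polarized form of the massless Dirac action,
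\begin{equation}
\label{action}
S(\xi,\eta):=\frac12\int_M\operatorname{Re}(\eta^*D\xi+\xi^*D\eta)\dv.
\end{equation}

\medskip
\textbf{Geometric object 4: the \emph{periodic trajectories.}}
Over the open set $M':=\{w\ne0\}$ put
\[
h(x,p):=(\operatorname{sgn}w)\,|p-\theta|-w,\qquad\Sigma:=\{h=0\}\subset T^*M'.
\]
Points of $\Sigma$ have the form $z=(x,\theta+wn)$ with $|n|=1$. The Hamiltonian flow $\Gamma^t$ of $h$ on $\Sigma$, which may be incomplete, is given by
\begin{equation}
\label{flow}
\dot x=n,\qquad\nabla_t(wn)=dw+n\times B.
\end{equation}
It preserves the Liouville measure $dz=w^2\dv\,dn$, where $dn$ is area on the unit sphere. Let $\Pi$ be the set of periodic points whose linearized Poincar\'e map over the minimal period is the identity. Almost every periodic point belongs to $\Pi$, see Lemma~\ref{l:flow}. For $z\in\Pi$ let $T$ be the minimal period, let $J:=\oint p\,dx$ be the action over this period, and define the phase shift
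\begin{equation}
\label{shift}
q:=\beta-\frac\pi2m-\int_0^T\Bigl(V+A\cdot n-\frac{B\cdot n}{2w}\Bigr)dt\pmod{2\pi}.
\end{equation}
Here $\beta$ is the Berry phase: if $e(t)$ is a unit spinor along the trajectory with $\sigma(n)e=e$ and $e^*\nabla_te=0$, then $e(T)=e^{i\beta}e(0)$. The integer $m$ is the Maslov index \cite{MF} of the closed path obtained by applying $d\Gamma^t$, $0\le t\le T$, to a Lagrangian subspace contained in $T_z\Sigma$; by continuity it does not depend on the subspace. Finally, put
\begin{equation}
\label{Q}
Q(\lambda,\varepsilon):=\frac1{(2\pi)^3}\int_\Pi\frac{\{\pi-\lambda J-q-\varepsilon T\}_{2\pi}}T\,dz,
\end{equation}
where $\{u\}_{2\pi}\in[-\pi,\pi)$ is congruent to $u$ modulo $2\pi$. Lemma~\ref{l:flow} shows that the integral converges absolutely.

\begin{theorem}
\label{main}
Let $L$ be elliptic and formally self-adjoint and let $W$ be any smooth Hermitian weight. Put
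\begin{align}
\label{a}
a&:=\frac1{6\pi^2}\int_Mw^3\dv,\\
\label{b}
b&:=\frac{S(\xi,\eta)}{2\pi^2}-\frac1{2\pi^2}\int_MUw^2\dv+\frac1{8\pi^2}\int_M\theta\wedge d\theta,
\end{align}
and define $\Delta(\lambda)$ by $N(\lambda)=a\lambda^3+(b+\Delta(\lambda))\lambda^2$. There is a constant $C$ such that for every $\varepsilon>0$
\begin{equation}
\label{twosided}
Q(\lambda,-\varepsilon)-C\varepsilon-o(1)\le\Delta(\lambda)\le Q(\lambda,\varepsilon)+C\varepsilon+o(1)
\end{equation}
as $\lambda\to+\infty$. In particular, \eqref{twoterm} holds if the periodic points have measure zero. Furthermore,
\begin{equation}
\label{uniform}
|\Delta(\lambda)|\le C\Bigl(\int_M|w|\dv+\lambda^{-1/2}\Bigr),\qquad\lambda\ge1,
\end{equation}
uniformly for fixed $L$ and for $W$ in a bounded subset of $C^\infty$.
\end{theorem}

\begin{corollary}
\label{cor}
Let $W\ge0$. Then, whatever the periodic trajectories,
\[
b=\lim_{\Lambda\to+\infty}\frac1\Lambda\int_1^\Lambda\frac{N(\lambda)-a\lambda^3}{\lambda^2}\,d\lambda.
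\]
The counting function has an expansion of the form \eqref{twoterm} if and only if $Q(\lambda,0)\to0$ as $\lambda\to+\infty$, and the coefficients are then \eqref{a} and \eqref{b}.
\end{corollary}

We add four comments.

Firstly, in the setting of \cite{DV} we have $\theta=0$ and $U=0$, and $\xi=\eta$ is the spinor field used there. So Theorem~\ref{main} contains \cite[Theorem 1.1]{DV}. For $W>0$ the operator $W^{-1/2}LW^{-1/2}$ is of Dirac type exactly when $\theta=0$, which is why the Chern--Simons term in \eqref{b} is absent from \cite{CDVb,AFV,LS}. For $w\equiv0$ only that term survives and we recover the formula of Taubes. In this special case \eqref{uniform} gives the remainder $O(\lambda^{3/2})$, slightly weaker than Savale's.

Secondly, nothing is assumed about the zero set of $w$. This set is the main analytic difficulty. Over it the two eigenvalues $\pm|p-\theta|-w$ of the semiclassical symbol meet conically at the very energy at which we are counting, and the flow \eqref{flow} breaks down. The theorem says that these points produce no term of order $\lambda^2$ other than those listed.

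Thirdly, for indefinite weights we make no claim about the unsigned number of real eigenvalues. The natural guess, $\frac{\lambda^3}{6\pi^2}\int_M|w|^3\dv$, is false already at leading order, see Appendix~\ref{a:examples}. In dimension one such effects were found by Elton, Levitin and Polterovich \cite{ELP}.

Finally, several ingredients have earlier sources. The use of $\mathrm{SL}(2,\mathbb C)$ transformations follows Fang and Vassiliev \cite{FV}. Splitting the spectral flow into a smooth integral and endpoint terms goes back to Atiyah, Patodi and Singer \cite{APS} and underlies \cite{Taubes}. Working at a length scale that varies from point to point is Ivrii's method \cite{Ivrii}. Functions of the type \eqref{Q} and two-sided formulae of the type \eqref{twosided} were introduced for scalar operators by Safarov, see \cite{SV}, and carried over to scalar semiclassical operators by Petkov and Popov \cite{PP}.

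Section~\ref{s:spinor} reduces \eqref{problem} to a Dirac operator with large potentials. Sections~\ref{s:local} and~\ref{s:flow} produce $a$ and $b$ and control the zeros of $w$. Section~\ref{s:periodic} deals with periodic trajectories, Section~\ref{s:proof} completes the proofs, and Section~\ref{s:gauge} discusses gauge invariance.

\section{Spinor representation of the eigenvalue problem}
\label{s:spinor}

On Hermitian $2\times2$ matrices the determinant is a quadratic form of signature $(+,-,-,-)$, and the orthogonal complement of $I$ consists of the trace-free matrices. By ellipticity, the range of $L_\mathrm{prin}(x,\cdot\,)$ is a 3-dimensional subspace without nonzero null vectors. The form is therefore negative definite on it, so $g$ is Riemannian. The orthogonal complement of this subspace contains a unique positive matrix $P(x)$ of determinant one, and $P$ is smooth.

For $R\in\mathrm{SL}(2,\mathbb C)$ the map $X\mapsto R^{-1}XR^{-*}$ preserves the determinant. Hence $R^{-1}L_\mathrm{prin}R^{-*}$ is trace-free if and only if $RR^*=P$. This proves \eqref{R} and shows that the admissible $R$ are $P^{1/2}G$ with $G:M\to\mathrm{SU}(2)$. The operators $R^{-1}LR^{-*}$ and $D$ are formally self-adjoint and have the same principal symbol. So they differ by a Hermitian matrix-function, which gives \eqref{potentials}.

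Put
\begin{equation}
\label{H}
H_s:=R^{-1}(L-sW)R^{-*}=D+\sigma(A-s\theta)+V-sw.
\end{equation}
Up to unitary conjugation, $P^{-u/2}(L-sW)P^{-u/2}$, $0\le u\le1$, is a homotopy from $L-sW$ to $H_s$. Along it the dimensions of the kernels at $s=0$ and $s=\lambda$ stay constant, so the spectral flow does not change \cite{BLP}. We may thus compute $N(\lambda)$ from $H_s$.

\begin{lemma}
\label{l:action}
We have $\ -\int_MVw^2\dv=S(\xi,\eta)-\int_MUw^2\dv$.
\end{lemma}

\begin{proof}
By \eqref{operator}, $L_\mathrm{sub}$ is the Hermitian part of the zero order coefficient of $L$. This remains true when half-densities are identified with functions, because conjugation by a positive function adds an anti-Hermitian matrix. We apply this to $L=R(D+V+\sigma(A))R^*$. With $\epsilon_1,\epsilon_2$ the standard basis of $\mathbb C^2$, we get
\[
2U=2V+\operatorname{Re}\sum_{j=1}^2(R^{-1}\epsilon_j)^*D(R^*\epsilon_j).
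\]
Let $\xi_0:=R^*\epsilon_1$, $\eta_0:=R^{-1}\epsilon_1$, and let $\mathcal C$ be charge conjugation (Appendix~\ref{a:dirac}). As $\det R=1$, we have $R^*\epsilon_2=\mathcal C\eta_0$ and $R^{-1}\epsilon_2=\mathcal C\xi_0$. Since $\mathcal C$ is antiunitary and commutes with $D$,
\[
2U-2V=\operatorname{Re}(\eta_0^*D\xi_0+\xi_0^*D\eta_0).
\]
Replacing $\xi_0,\eta_0$ by $w\xi_0,w\eta_0$ multiplies the right-hand side by $w^2$, because the additional term $-iw(\eta_0^*\sigma(dw)\xi_0+\xi_0^*\sigma(dw)\eta_0)$ is purely imaginary. It remains to integrate.
\end{proof}

\section{Local estimates}
\label{s:local}

We write $\hat f(t)=\int e^{-it\mu}f(\mu)\,d\mu$ and denote by $\mathcal F$ the set of Schwartz functions with $\supp\hat f\subset(-1,1)$. In this section we estimate the diagonal value $f(\tau H_s)(x,x)$ of the integral kernel of $f(\tau H_s)$, $f\in\mathcal F$.

Fix $x\in M$ and take positively oriented normal coordinates $X$ centred at $x$. Choose a basis of $\mathbb C^2$ in which the $\sigma^\alpha(x)$ are the standard Pauli matrices $\sigma_0^\alpha$, and extend it by radial parallel transport for the connection $\nabla+i(A-s\theta)$. Then, on half-densities,
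\[
H_s=-i\sigma^\alpha(X)\frac\partial{\partial X^\alpha}+Z(X)-sw(x)-sY(X),
\]
where $\sigma^\alpha$, $Z$, $Y$ do not depend on $s$ and
\begin{equation}
\label{taylor}
\begin{gathered}
\sigma^\alpha(X)=\sigma_0^\alpha+O(|X|^2),\qquad Z(0)=V(x)I,\\
Y(X)=(dw(x)\cdot X)I+\tfrac12\sigma_0(B(x)\times X)+O(|X|^2).
\end{gathered}
\end{equation}
The substitution $X=\tau y$ turns $\tau H_s$ into $K-\kappa$, where
\[
K:=-i\sigma^\alpha(\tau y)\frac\partial{\partial y^\alpha}+\tau Z(\tau y)-\nu\,\frac{Y(\tau y)}\tau,\qquad\nu=\tau^2s,\quad\kappa=\tau sw(x).
\]
From now on we regard $\tau\in[-\tau_0,\tau_0]$ and $\nu,\kappa\in\mathbb R$ as independent parameters, with $\tau_0\le1$ small. The coefficients of $K$ are smooth in $(y,\tau,\nu)$, also at $\tau=0$. Put $K_0:=-i\sigma_0^\alpha\partial/\partial y^\alpha$ and replace $K$ by $K_0+\chi_0(K-K_0)\chi_0$, where $\chi_0\in C_0^\infty(\mathbb R^3;[0,1])$ equals one for $|y|\le2$. This makes $K$ an elliptic self-adjoint operator on $\mathbb R^3$. Let
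\[
F_f(\tau,\nu,\kappa):=f(K-\kappa)(0,0).
\]
Since $f(K-\kappa)=\frac1{2\pi}\int\hat f(t)e^{-it\kappa}e^{itK}dt$ and waves travel with unit speed,
\begin{equation}
\label{scaling}
f(\tau H_s)(x,x)=\tau^{-3}F_f\bigl(\tau,\tau^2s,\tau sw(x)\bigr),\qquad0<\tau\le\tau_0.
\end{equation}
All estimates in this section and the next are uniform in $x$ and in $W$ from a bounded subset of $C^\infty$.

\begin{lemma}
\label{l:local}
If $\tau_0$ and $\delta>0$ are small enough, the following holds for every $f\in\mathcal F$.
\begin{itemize}
\item[(a)] For $|\nu|\le1$ the function $F_f$ is smooth in $(\tau,\nu)$ and is $O(1+\kappa^2)$ together with all its derivatives in $(\tau,\nu)$.
\item[(b)] For $|\nu|\le\delta|\kappa|$ we have $F_f=O(1+\kappa^2)$.
\item[(c)] If $\hat f$ vanishes near zero, then (a) and (b) hold with $O(1)$ in place of $O(1+\kappa^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We start from
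\begin{equation}
\label{planewaves}
F_f=(2\pi)^{-3}\int\bigl[f(K-\kappa)(\chi_0e^{iy\cdot p})\bigr](0)\,dp.
\end{equation}
Assign degree one to both $p$ and $\nu$. If $\tau_0$ and $c\in(0,1)$ are small and $|\nu|\le c|p|$, the leading symbol of $K$ is a small perturbation of $\sigma_0(p)$. Its eigenvalues are then simple, and the two eikonal equations with initial value $y\cdot p$ have smooth solutions for $|t|\le1$, close to $y\cdot p\pm t|p|$. Lax's geometric optics construction \cite{Lax} gives
\begin{equation}
\label{lax}
\bigl[e^{itK}(\chi_0e^{iy\cdot p})\bigr](0)=\sum_\pm e^{\pm itk_\pm}\,\mathsf a_\pm+O(|p|^{-\infty})
\end{equation}
for $|t|\le1$ and $|p|\ge\max(1,|\nu|/c)$. Here the $k_\pm$ are real and homogeneous of degree one in $(p,\nu)$, with $k_\pm/|p|$ and $\partial k_\pm/\partial|p|$ close to one, and the $\mathsf a_\pm$ are symbols of order zero. Everything is smooth in $(t,\tau,\nu)$. The remainder and its derivatives are controlled by Duhamel's formula, since $e^{itK}$ has norm $O((1+|\nu|)^j)$ on the Sobolev space of order $j$.

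Given $\Lambda\ge\max(1,|\nu|/c)$, use a smooth function of $p/\Lambda$ to split \eqref{planewaves} into a high part, where $|p|\ge\Lambda$, and a low part, where $|p|\le2\Lambda$. In the high part substitute \eqref{lax} and take $k=k_\pm$ as the radial variable. Up to $O(1)$ we obtain the oscillatory integrals
\[
\sum_\pm\iint\hat f(t)\,e^{it(\pm k-\kappa)}\,\mathsf b_\pm(t,k)\,dt\,dk,
\]
where the $\mathsf b_\pm$ are symbols of order two in $k$, uniformly in all parameters, and vanish for $k\le1/2$. Integration by parts in $t$ bounds these integrals by $C\int k^2(1+|{\pm k}-\kappa|)^{-4}dk=O(1+\kappa^2)$. If $\hat f$ vanishes near zero, integration by parts in $k$ gives $O(1)$. The phase does not involve $(\tau,\nu)$, so the same bounds hold for the derivatives.

For $|\nu|\le1$ take $\Lambda=1/c$. In the low part $p$ is then bounded, so the left-hand side of \eqref{lax} is bounded with all derivatives, and the low part is $O(1)$ with all derivatives. This settles all cases with $|\nu|\le1$.

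For $1<|\nu|\le\delta|\kappa|$, where $\delta\le c/8$, take $\Lambda=|\kappa|/8$. In the low part $|p|\le|\kappa|/4$. Write
\[
e^{-iy\cdot p}(K-\kappa)e^{iy\cdot p}=G(y)+K|_{\nu=0}.
\]
For small $\delta$ the matrix $G$ satisfies $\|G+\kappa I\|\le|\kappa|/2$, so $G^{-1}=O(|\kappa|^{-1})$ with all $y$-derivatives. For any amplitude $\mathsf a$,
\[
e^{iy\cdot p}\mathsf a=(K-\kappa)(e^{iy\cdot p}G^{-1}\mathsf a)-e^{iy\cdot p}K|_{\nu=0}(G^{-1}\mathsf a).
\]
Iterating $j$ times we get $\chi_0e^{iy\cdot p}=\sum_{l\le j}(K-\kappa)^l(e^{iy\cdot p}\mathsf a_l)$ with $\|\mathsf a_l\|_{L^2}=O(|\kappa|^{-j})$. Hence $f_1(K-\kappa)(\chi_0e^{iy\cdot p})$ is $O(|\kappa|^{-\infty})$ in $L^2$ for every Schwartz function $f_1$. We take $f_1=f,\ \mu f,\ \mu^2f$ and use the elliptic estimate, whose constants are polynomial in $\kappa$, followed by Sobolev embedding. This shows that the low part is $O(|\kappa|^{-\infty})$.
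\end{proof}

\begin{lemma}
\label{l:expansion}
Let $f\in\mathcal F$ be real. For $|\nu|\le1$ and bounded $\kappa$,
\begin{equation}
\label{expansion}
F_f=\frac I{4\pi^2}\int f(\mu)\bigl(\mu+\kappa-\tau V(x)\bigr)^2d\mu+\frac{\nu\hat f(0)}{8\pi^2}\,\sigma_0(B(x))+O(\tau^2+\nu^2).
\end{equation}
If $\hat f$ vanishes near zero, then $F_f=O(\tau^2+\nu^2)$ uniformly in $\kappa\in\mathbb R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:local} it is enough to find the Taylor polynomial of degree one at $\tau=\nu=0$, for each $\kappa$. The second statement will follow as well, because in that case all moments of $f$ vanish. By \eqref{taylor}, for $|y|\le2$ and to first order in $(\tau,\nu)$, the operator $K$ equals
\[
K_0+\tau V-\nu\,dw\cdot y-\tfrac\nu2\sigma_0(B\times y),
\]
with $V$, $dw$ and $B$ frozen at $x$. By Duhamel's formula the first variation of $F_f$ is linear in that of $K$, so we may treat the three perturbations separately. Finite propagation speed allows us to do this on $\mathbb R^3$ without the cut-off.

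For $K_0+\tau V$ the Fourier transform gives the first term in \eqref{expansion}.

The operator $K_0-\nu\,dw\cdot y$ commutes with $\mathcal C$. So does the Hermitian matrix $F_f$, which is therefore scalar. A rotation reversing $dw$ now shows that $F_f$ is even in $\nu$, and its first variation is zero.

It remains to consider $K=K_0-\frac\nu2\sigma_0(B\times y)$, where we may assume $B=(0,0,|B|)\ne0$. This is the Landau level calculation known in physics as the chiral magnetic effect \cite{Vilenkin}. By rotational symmetry $F_f$ is a combination of $I$ and $\sigma_0^3$, and its trace is even in $\nu$. Let $\nu>0$. After Fourier transformation in $y^3$ we have $K=K_\perp+p_3\sigma_0^3$ with $K_\perp$ off-diagonal, and $K^2=K_\perp^2+p_3^2$. The operator $K_\perp^2$ is diagonal. Its eigenvalues are $2j\nu|B|$, with $j=0,1,\dots$ on the upper component and $j=1,2,\dots$ on the lower one, and on each component every eigenprojection has diagonal value $\nu|B|/(2\pi)$. Write $f(\mu-\kappa)=f_1(\mu^2)+\mu f_2(\mu^2)$. The term $Kf_2(K^2)$ does not contribute to $\tr(\sigma_0^3F_f)$, since one of its parts is off-diagonal and the other is odd in $p_3$. In the term $f_1(K^2)$ all levels with $j\ge1$ cancel. Therefore
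\[
\tr(\sigma_0^3F_f)=\frac{\nu|B|}{2\pi}\int f_1(p_3^2)\,\frac{dp_3}{2\pi}=\frac{\nu|B|}{4\pi^2}\hat f(0),
\]
which gives the second term in \eqref{expansion}.
\end{proof}

\section{Spectral flow}
\label{s:flow}

Fix a real even $\rho\in\mathcal F$ with $\hat\rho=1$ near zero, and put
\[
\Theta(\mu):=\int_\mu^{+\infty}\rho(\mu')\,d\mu',\qquad r:=\mathbf1_{(-\infty,0)}-\Theta.
\]
The function $r$ is bounded, rapidly decreasing, and odd away from zero. Let $\lambda\ge\tau_0^{-2}$; for smaller $\lambda$ the estimate \eqref{uniform} is trivial. We differentiate $\Theta(\mu_k(s)/\lambda)$ along each eigenvalue branch of $H_s$, integrate over $[0,\lambda]$ and sum over $k$. The sums converge absolutely because the $\mu_k'$ are uniformly bounded. By \eqref{counting}, the result is
\begin{multline}
\label{sf}
N(\lambda)+\dim\ker L=\Tr r(H_\lambda/\lambda)-\Tr r(H_0/\lambda)\\
+\frac1\lambda\int_0^\lambda\Tr\bigl[(w+\sigma(\theta))\,\rho(H_s/\lambda)\bigr]\,ds.
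\end{multline}
For $\tau=1/\lambda$ and $0\le s\le\lambda$ we have $0\le\nu\le\tau$, and $\kappa$ is bounded. So \eqref{scaling} and \eqref{expansion} give
\[
\frac1\lambda\tr\bigl[(w+\sigma(\theta))\,\rho(H_s/\lambda)(x,x)\bigr]=\frac{w(sw-V)^2}{2\pi^2}+\frac{s\,\theta\cdot B}{4\pi^2}+O(1).
\]
Hence the last term in \eqref{sf} equals
\begin{equation}
\label{smoothpart}
\frac{\lambda^3}{6\pi^2}\int_Mw^3\dv-\frac{\lambda^2}{2\pi^2}\int_MVw^2\dv+\frac{\lambda^2}{8\pi^2}\int_M\theta\wedge d\theta+O(\lambda),
\end{equation}
which is $a\lambda^3+b\lambda^2+O(\lambda)$ by Lemma~\ref{l:action}.

We turn to the endpoint terms. Decrease $\delta$ so that $\delta\max|w|\le\tau_0$, and put
\[
\mathcal E(x,\tau):=\tr r(\tau H_\lambda)(x,x),\qquad\ell(x):=\max\bigl(\lambda^{-1/2},\delta|w(x)|\bigr).
\]

\begin{lemma}
\label{l:endpoint}
We have
\begin{equation}
\label{changescale}
|\mathcal E(x,1/\lambda)-\mathcal E(x,\tau)|\le C\lambda^{3/2}\quad\text{for}\quad1/\lambda\le\tau\le\ell(x),
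\end{equation}
and for every bounded rapidly decreasing function $f$
\begin{equation}
\label{window}
\tr|f|(\ell(x)H_\lambda)(x,x)\le C_f\bigl(|w(x)|\lambda^2+\lambda^{3/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau\partial_\tau\mathcal E=\tr\psi(\tau H_\lambda)(x,x)$, where $\psi(\mu):=\mu\rho(\mu)$ belongs to $\mathcal F$ and $\hat\psi$ vanishes near zero. For $\tau\le\lambda^{-1/2}$ we have $\nu=\tau^2\lambda\le1$, and Lemma~\ref{l:expansion} gives $|\tau\partial_\tau\mathcal E|\le C(\tau^{-1}+\tau\lambda^2)$. For $\lambda^{-1/2}\le\tau\le\delta|w(x)|$ we have $\nu\le\delta|\kappa|$, and Lemma~\ref{l:local}(c) gives $|\tau\partial_\tau\mathcal E|\le C\tau^{-3}$. Integration against $d\tau/\tau$ proves \eqref{changescale}.

Next, choose $f_0\in\mathcal F$ with $f_0\ge0$ everywhere and $f_0\ge1$ on $[0,1]$. The function $\sum_{j\in\mathbb Z}(\sup_{[j,j+1]}|f|)\,f_0(\,\cdot-j)$ belongs to $\mathcal F$ and dominates $|f|$. For $\tau=\ell$ we have $\nu\le\max(1,\delta|\kappa|)$. So Lemma~\ref{l:local} bounds the left-hand side of \eqref{window} by
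\[
C\ell^{-3}(1+\ell^2\lambda^2w^2)\le C(\lambda^{3/2}+\delta^{-1}|w|\lambda^2).\qedhere
\]
\end{proof}

Taking $f=r$ we find
\begin{equation}
\label{pointwise}
|\mathcal E(x,1/\lambda)|\le C\bigl(|w(x)|\lambda^2+\lambda^{3/2}\bigr).
\end{equation}
The same estimate for the weight $W=0$ gives $\Tr r(H_0/\lambda)=O(\lambda^{3/2})$. Thus \eqref{sf} becomes
\begin{equation}
\label{Delta}
\Delta(\lambda)=\lambda^{-2}\int_M\mathcal E(x,1/\lambda)\dv+O(\lambda^{-1/2}).
\end{equation}
We also record that
\begin{equation}
\label{tracenorm}
\Tr|f|(H_\lambda)=O(\lambda^2)
\end{equation}
for every Schwartz function $f$. Indeed, as $\ell\le1$, we have $|f(\mu)|\le f_1(\ell\mu)$ with $f_1(\mu):=\sup_{|\mu'|\ge|\mu|}|f(\mu')|$, and \eqref{window} applies to $f_1$.

\section{Periodic trajectories}
\label{s:periodic}

We call $z\in\Sigma$ \emph{regular} if its trajectory exists for all time and $z$ is either nonperiodic or belongs to $\Pi$.

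\begin{lemma}
\label{l:flow}
There is a $c>0$ such that every periodic trajectory passing over $x$ has period at least $c|w(x)|$. Almost every point of $\Sigma$ is regular.
\end{lemma}

\begin{proof}
By \eqref{flow} the speed is one and $|\nabla_tn|\le C/|w|$. If $c$ is small, then during a time $c|w(x)|$ the function $|w|$ stays above $|w(x)|/2$ and the velocity, in normal coordinates, changes by less than $1/2$. The trajectory cannot close up in this time.

A trajectory can cease to exist only if $w$ tends to zero along it. Consider the points with $|w|>\varepsilon_0$ for which this happens within time $t_0$. For $\varepsilon<\varepsilon_0$ each of their trajectories spends a time at least $\varepsilon/C$ in the part of $\Sigma$ where $|w|<\varepsilon$, and this part has measure $O(\varepsilon^2)$. By Fubini's theorem and the invariance of $dz$, the points in question have measure $O(t_0\varepsilon)$, hence zero. The same applies to negative times.

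Finally, periodic trajectories, taken with their minimal periods, correspond to fixed points of countably many smooth local return maps. The fixed points of a smooth map at which the differential is not the identity lie locally in a hypersurface, so they have measure zero.
\end{proof}

Put $\Phi:=\lambda J+q$ on $\Pi$. Define positive measures $\mathcal M_z$ on $\mathbb R$ by
\[
\mathcal M_z(f):=\frac{2\pi}T\sum_{j\in\mathbb Z}f\Bigl(\frac{2\pi j-\Phi}T\Bigr)\quad(z\in\Pi),\qquad\mathcal M_z(f):=\int f\,d\mu\quad(z\notin\Pi).
\]
For Schwartz $f$, Poisson summation gives
\begin{equation}
\label{poisson}
\mathcal M_z(f)=\sum_{k\in\mathbb Z}e^{ik\Phi}\hat f(-kT).
\end{equation}
Here and below, for $z\notin\Pi$ only the term $k=0$ is kept.

\begin{lemma}
\label{l:trace}
For $\chi\in C_0^\infty(M')$ and every Schwartz function $f$,
\begin{equation}
\label{trace}
\lambda^{-2}\Tr\bigl(\chi f(H_\lambda)\bigr)=\frac1{(2\pi)^3}\int_\Sigma\chi\,\mathcal M_z(f)\,dz+o(1).
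\end{equation}
\end{lemma}

The semiclassical principal symbol of $H_\lambda/\lambda$ is $H_\mathrm{prin}=\sigma(p-\theta)-w$. Near $\Sigma$ it has the simple eigenvalue $h$, and we denote a corresponding unit eigenvector by $e$. On $\Sigma$ we have $\sigma(n)e=e$.

We shall use Maslov's theorem on the Cauchy problem for a system with a simple eigenvalue \cite{MF}, in the following form. Let $h(x,d\varphi)=0$ and let $\alpha$ be a smooth compactly supported function. Suppose that the trajectories issuing from the graph of $d\varphi$ over $\supp\alpha$ exist up to time $t$. Then, up to $O(\lambda^{-1})$ in $L^2$, the function $e^{-itH_\lambda}(e^{i\lambda\varphi}\alpha e)$ is an oscillatory integral associated with the image of this graph under $\Gamma^t$, smoothly and uniformly in additional parameters. If the image is again a graph, the integral can be taken in the form $e^{i\lambda\varphi'}\mathsf a'$. The phase $\varphi'$ is obtained from $\varphi$ by adding $\int p\,dx$. The amplitude $\mathsf a'$ is obtained from the transport equation $e^*(-i\partial_t+H_0)(\alpha e)=0$, with an extra factor $e^{-i\pi/2}$ for each unit of the Maslov index of the path.

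Let us make the transport equation explicit. We have $n=(d\varphi-\theta)/w$, so $n\cdot\operatorname{curl}n=-B\cdot n/w$. Differentiating $\sigma(n)e=e$ gives $\nabla e=(e^*\nabla e)e+\frac12\sigma(\nabla n)e$. By \eqref{clifford},
\[
e^*De=-ie^*\nabla_ne-\tfrac i2\operatorname{div}n+\tfrac12\,n\cdot\operatorname{curl}n,
\]
and the transport equation reads
\begin{equation}
\label{transport}
\bigl(\partial_t+\partial_n+\tfrac12\operatorname{div}n+e^*\nabla_ne\bigr)\alpha=-i\Bigl(V+A\cdot n-\frac{B\cdot n}{2w}\Bigr)\alpha.
\end{equation}
In particular, $|\alpha|^2\dv$ is carried by the flow as a density on the Lagrangian manifold. At $z\in\Pi$ the map $d\Gamma^T$ fixes the Hamiltonian vector field and is the identity on $T_z\Sigma$ modulo this field. It therefore maps every Lagrangian subspace of $T_z\Sigma$ to itself with determinant one. Comparing \eqref{transport} with \eqref{shift}, we conclude that
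\begin{equation}
\label{turn}
\text{one turn along the trajectory of $z\in\Pi$ multiplies $e^{i\lambda\varphi}\alpha e$ by $e^{i\Phi}$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:trace}]
By \eqref{tracenorm} and Lemma~\ref{l:flow}, both the left-hand side and the integral in \eqref{trace} are bounded in $\lambda$ for each Schwartz $f$. By the Banach--Steinhaus theorem they are equicontinuous in $f$. So we may assume that $\hat f$ has compact support.

\emph{Step 1: localization.} Let $\mathcal X$ be a semiclassical pseudodifferential operator of order zero, with parameter $1/\lambda$, supported over a compact subset of $M'$. Suppose that its principal symbol $X$ satisfies $e^*Xe=0$ on $\Sigma$. Then $X=H_\mathrm{prin}X_1+X_2H_\mathrm{prin}$ with symbols $X_1,X_2$ of order $-1$. Indeed, $H_\mathrm{prin}$ is invertible off $\Sigma$, while near $\Sigma$ its second eigenvalue is nonzero and $e^*Xe$ is divisible by $h$. Hence $\lambda\mathcal X=H_\lambda\mathcal X_1+\mathcal X_2H_\lambda+\mathcal X_3$ with uniformly bounded operators $\mathcal X_j$, and $\Tr(\mathcal Xf(H_\lambda))=O(\lambda)$ by \eqref{tracenorm}.

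By a partition of unity it now suffices to prove
\begin{equation}
\label{localtrace}
\lambda^{-2}\Tr\bigl(\mathcal Xf(H_\lambda)\bigr)=\frac1{(2\pi)^3}\int_\Sigma\omega\,\mathcal M_z(f)\,dz+o(1)
\end{equation}
for one operator $\mathcal X$ with principal symbol $\omega ee^*$, where $\omega$ is a given cut-off function supported near a point $z_0\in\Sigma$.

\emph{Step 2: choice of $\mathcal X$.} Take coordinates centred under $z_0$ with $h_{p_1}(z_0)\ne0$. Near $z_0$ solve
\[
h(x,d_x\varphi)=E,\qquad\varphi|_{x^1=0}=x^2\zeta_2+x^3\zeta_3
\]
for $\varphi(x,E,\zeta)$. Then both $(x,E,\zeta)$ and $(\varphi_E,\varphi_\zeta,E,\zeta)$ are local coordinates on $T^*M$. By Jacobi's theorem the flow is translation in $\varphi_E$. We work in a small box in the second set of coordinates and denote its intersection with $\Sigma$ by $\Omega$. The lines in $\Omega$ along which only $\varphi_E$ varies will be called \emph{segments}. We write $z+t$ for translation along a segment, and extend functions on a segment by zero to the whole line.

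Consider the half-density
\[
u:=e^{i\lambda\varphi}\,|\det\partial_x\partial_{(E,\zeta)}\varphi|^{1/2}\,e(x,d_x\varphi),\qquad u_0:=u|_{E=0}.
\]
We have $|u_0|^2dx\,d\zeta=dz$. As $dz$ and $\zeta$ are invariant under the flow, the phase of $e$ can be chosen so that the amplitude of $u_0$ is a time-independent solution of the transport equation. Take a real cut-off function $\tilde\omega$ in the box, equal to one on $\supp\omega$, and put
\[
\mathcal X:=\Bigl(\frac\lambda{2\pi}\Bigr)^3\iint\langle\,\cdot\,,\tilde\omega u\rangle\,\omega u\,dE\,d\zeta.
\]
Writing $\varphi(x,E,\zeta)-\varphi(x',E,\zeta)=(x-x')\cdot p$ and taking $p$ as the variable of integration, we see that $\mathcal X$ is pseudodifferential with principal symbol $\omega ee^*$. Moreover,
\begin{gather*}
\lambda^{-2}\Tr\bigl(\mathcal Xf(H_\lambda)\bigr)=\frac1{(2\pi)^3}\int\mathcal I(\mu)\,d\mu,\\
\mathcal I(\mu):=\int\langle f(H_\lambda)\omega u,\tilde\omega u\rangle\big|_{E=\mu/\lambda}\,d\zeta.
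\end{gather*}
By the eikonal equation, $(H_\lambda-\mu+i)\omega u$ and $(H_\lambda-\mu+i)\tilde\omega u$ are bounded in $L^2$, uniformly in $\lambda$ and $\mu$. Hence
\begin{equation}
\label{dominated}
|\mathcal I(\mu)|\le C\sup_{\mu'}\frac{|f(\mu')|}{1+(\mu'-\mu)^2}\le\frac C{1+\mu^2}.
\end{equation}
For fixed $\mu$ we have $\omega u=\omega e^{i\mu\varphi_E}u_0+O(\lambda^{-1})$, where $\omega$ and $\varphi_E$ on the right are taken at $E=0$. The same holds for $\tilde\omega u$.

\emph{Step 3: fixed time.} We claim that for fixed $t$ and $\alpha,\tilde\alpha\in L^2(\Omega,dz)$
\begin{multline}
\label{fixedtime}
\int\langle e^{-itH_\lambda}\alpha u_0,\tilde\alpha u_0\rangle\,d\zeta\\
=\int_\Omega\sum_ke^{ik\Phi}\alpha(z)\,\overline{\tilde\alpha(z+t-kT)}\,dz+o(1).
\end{multline}
The period $T$ is constant on segments and bounded from below on $\Omega$, so only finitely many $k$ occur. Both integrals are bounded by $C\|\alpha\|\,\|\tilde\alpha\|$, uniformly in $\lambda$. By density and Lemma~\ref{l:flow}, we may therefore assume that $\tilde\alpha\in C_0^\infty(\Omega)$ and that $\alpha$ is smooth and supported as close as we wish to a regular point $z_1$.

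Apply Maslov's theorem with $\zeta$ as a parameter. Up to $O(\lambda^{-1})$, the left-hand side of \eqref{fixedtime} becomes an oscillatory integral with phase $\varphi'-\varphi$, over $x$, $\zeta$ and possibly auxiliary variables. At the point corresponding to the trajectory starting from $z$, the covector $d_x\varphi'$ is the momentum of $\Gamma^tz$, and $\varphi'_\zeta=\varphi_\zeta(z)$ by Jacobi's theorem. So the phase is stationary precisely when $\Gamma^tz$ lies on the segment of $z$.

If $\Gamma^tz_1$ is not a point of $\supp\tilde\alpha$ on the segment of $z_1$, then for small $\supp\alpha$ there are no stationary points. In this case the left-hand side is $O(\lambda^{-1})$ and the integral on the right is zero.

Otherwise, regularity of $z_1$ implies that the image of the graph of $d_x\varphi$ is tangent to this graph at $\Gamma^tz_1$. For small $\supp\alpha$ the image is thus a graph, and no auxiliary variables are needed. We are left with an integral over $(x,\zeta)$ of $e^{i\lambda(\varphi'-\varphi)}$ times an integrable function independent of $\lambda$. By the Riemann--Lebesgue lemma, the open set where the phase is not stationary contributes $o(1)$. At almost every stationary point $z$ is regular, so $\Gamma^tz=z+t-kT$ for exactly one $k$. By \eqref{turn} and the choice of $u_0$, at such a point $e^{i\lambda\varphi'}\mathsf a'=e^{ik\Phi}\alpha(z)u_0$. Since $|u_0|^2dx\,d\zeta$ is the Liouville measure and $\Gamma^t$ preserves it, the integral over the stationary set is the integral on the right of \eqref{fixedtime}.

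\emph{Step 4: integration.} Take $\alpha=\omega e^{i\mu\varphi_E}$ and $\tilde\alpha=\tilde\omega e^{i\mu\varphi_E}$ in \eqref{fixedtime}, multiply by $\hat f(-t)/(2\pi)$ and integrate in $t$. For fixed $\mu$, dominated convergence gives
\[
\mathcal I(\mu)=\int_\Omega\omega(z)\sum_ke^{ik\Phi}\int e^{-i\mu t}\hat f(-t-kT)\,\tilde\omega(z+t)\,\frac{dt}{2\pi}\,dz+o(1).
\]
The explicit term is $O((1+\mu^2)^{-1})$ uniformly in $\lambda$, by integration by parts in $t$. In view of \eqref{dominated} we may integrate in $\mu$. Fourier inversion and \eqref{poisson} then give \eqref{localtrace}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The estimate \eqref{uniform} follows from \eqref{pointwise} and \eqref{Delta}.

To prove \eqref{twosided}, fix $\varepsilon>0$ and a function $\chi\in C_0^\infty(M';[0,1])$ equal to one where $|w|\ge\varepsilon$. Fix $\tau>0$ so small that $\tau\le\delta|w|$ and $\tau\le T$ over $\supp\chi$. In \eqref{Delta} we insert $1=\chi+(1-\chi)$, and apply \eqref{changescale} to the first part and \eqref{pointwise} to the second. This gives
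\begin{equation}
\label{cutoff}
\bigl|\Delta(\lambda)-\lambda^{-2}\Tr\bigl(\chi\,r(\tau H_\lambda)\bigr)\bigr|\le C\varepsilon+o(1),
\end{equation}
with $C$ independent of $\varepsilon$.

For real $\gamma$ put $r_\gamma(\mu):=\mathbf1_{(-\infty,\gamma)}(\mu)-\Theta(\tau\mu)$, so that $r(\tau\mu)=r_0(\mu)$. There are Schwartz functions $f_\pm$ with $r_{-\varepsilon}\le f_-\le r_0\le f_+\le r_\varepsilon$. Both $f\mapsto\Tr(\chi f(H_\lambda))$ and $\mathcal M_z$ are positive functionals. By Lemma~\ref{l:trace}, the quantity $\lambda^{-2}\Tr(\chi\,r(\tau H_\lambda))$ therefore lies, up to $o(1)$, between the two numbers
\begin{equation}
\label{between}
\frac1{(2\pi)^3}\int_\Sigma\chi\,\mathcal M_z(r_{\pm\varepsilon})\,dz.
\end{equation}

If $z\notin\Pi$, then $\mathcal M_z(r_\gamma)=\gamma$ because $r$ is odd. If $z\in\Pi$ and $T\ge\tau$, then
\[
\sum_{j\in\mathbb Z}\Bigl[\mathbf1_{\{j\le0\}}-\Theta\Bigl(\tau\,\frac{2\pi j-\Phi}T\Bigr)\Bigr]=\frac12-\frac\Phi{2\pi}.
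\]
Indeed, the sum vanishes at $\Phi=\pi$ by the symmetry $j\mapsto1-j$. Its derivative in $\Phi$ is $-1/(2\pi)$ by Poisson summation, because $\hat\rho(kT/\tau)=0$ for $k\ne0$. It follows that
\[
\mathcal M_z(r_\gamma)=\frac{2\pi}T\Bigl(\Bigl\lceil\frac{\Phi+\gamma T}{2\pi}\Bigr\rceil-\frac12-\frac\Phi{2\pi}\Bigr)=\gamma+\frac{\{\pi-\Phi-\gamma T\}_{2\pi}}T.
\]
By Lemma~\ref{l:flow}, $\int_\Pi(1-\chi)T^{-1}dz\le C\varepsilon$. So the numbers \eqref{between} differ from $Q(\lambda,\pm\varepsilon)$ by at most $C\varepsilon$. Together with \eqref{cutoff} this proves \eqref{twosided}. If $\Pi$ has measure zero, then $Q\equiv0$, and letting $\varepsilon\to0$ gives \eqref{twoterm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $J=\int_0^T(w+\theta\cdot n)\,dt\le CT$. Since $w\ge|\theta|$, the integrand is nonnegative and vanishes only where $p=0$. Hence $J>0$ almost everywhere on $\Pi$.

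Fix $\gamma>0$. The function $u\mapsto u+\{\pi-u\}_{2\pi}$ is nondecreasing. Using this where $\varepsilon T\le\gamma J$, we get
\[
Q(\lambda,\varepsilon)\le Q(\lambda+\gamma,0)+C\gamma+C\int_{\Pi\cap\{\varepsilon T>\gamma J\}}\frac{dz}T.
\]
The last integral tends to zero with $\varepsilon$. There is a similar lower bound for $Q(\lambda,-\varepsilon)$. Thus \eqref{twosided} implies, for every $\gamma>0$,
\begin{equation}
\label{shifted}
Q(\lambda-\gamma,0)-C\gamma-o(1)\le\Delta(\lambda)\le Q(\lambda+\gamma,0)+C\gamma+o(1).
\end{equation}
Consequently $\Delta(\lambda)$ and $Q(\lambda,0)$ have the same upper limit and the same lower limit as $\lambda\to+\infty$.

Where $J>0$, the integrand in \eqref{Q} is a periodic function of $\lambda$ with zero mean. By dominated convergence the mean of $Q(\,\cdot\,,0)$ over $[1,\Lambda]$ tends to zero, and by \eqref{shifted} so does that of $\Delta$. This is the first assertion. It also shows that if $\Delta$ has a limit, this limit is zero. Hence $\Delta$ has a limit if and only if $Q(\lambda,0)\to0$.
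\end{proof}

\section{Gauge invariance}
\label{s:gauge}

Three kinds of transformation leave $N(\lambda)$ unchanged. We check that they also preserve \eqref{b}.

A change of reference symbol has the form $\sigma\mapsto G\sigma G^*$, $R\mapsto RG^*$ with $G:M\to\mathrm{SU}(2)$. Then $D\mapsto GDG^*$, $\xi\mapsto G\xi$ and $\eta\mapsto G\eta$, while the orientation and the potentials stay the same. Each term in \eqref{b} is preserved.

Under $L\mapsto e^{-\phi/2}Le^{-\phi/2}$, $W\mapsto e^{-\phi}W$ with real $\phi$, we may keep $R$ fixed. Then $\sigma$, $w$, $U$, $\xi$ and $\eta$ acquire the factor $e^{-\phi}$, the volume element acquires $e^{3\phi}$, and $\theta$ does not change. By conformal covariance \cite[Section 5]{DV}, $D\xi$ and $D\eta$ acquire the factor $e^{-2\phi}$. Again each term is preserved.

Under $L\mapsto GLG^*$, $W\mapsto GWG^*$ with $G:M\to\mathrm{SL}(2,\mathbb C)$, we may keep $\sigma$ fixed and replace $R$ by $GR$. Then $H_s$ does not change. The first two terms in \eqref{b} may change separately, but by Lemma~\ref{l:action} their sum does not.

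\appendix

\section{Massless Dirac operator}
\label{a:dirac}

With the Christoffel symbols of $g$ written in braces, the spin connection is
\[
\nabla_\alpha:=\frac\partial{\partial x^\alpha}+\frac14\sigma_\beta\Bigl(\frac{\partial\sigma^\beta}{\partial x^\alpha}+\genfrac{\{}{\}}{0pt}{}{\beta}{\alpha\gamma}\sigma^\gamma\Bigr),\qquad\sigma_\beta:=g_{\beta\gamma}\sigma^\gamma.
\]
It is unitary, and $\sigma$ is parallel with respect to it. The operator $D=-i\sigma^\alpha\nabla_\alpha$ is the one denoted by $W$ in \cite{DV}. It is formally self-adjoint with respect to $d\mathrm v$ and covariant under $\mathrm{SU}(2)$ transformations of $\sigma$. It commutes with charge conjugation
\[
\mathcal C\begin{pmatrix}\xi^1\\\xi^2\end{pmatrix}:=\begin{pmatrix}-\overline{\xi^2}\\\overline{\xi^1}\end{pmatrix}.
\]
These properties of $D$ are collected in \cite[Appendix A]{CDVb}.

\section{Examples}
\label{a:examples}

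\textbf{The sphere.} On the unit sphere $\mathbb S^3$ take a left-invariant orthonormal frame with $[X_1,X_2]=-2X_3$ and cyclically, and let $\vartheta^j$ be the dual coframe. Then $D=-i\sigma_0^jX_j+\frac32$. Let $L=D-\frac12$ and $W=wI+c\,\sigma_0^3$ with real constants $w$ and $c$. We have $V=-\frac12$, $\theta=c\vartheta^3$ and $\theta\wedge d\theta=2c^2\dv$. The volume is $2\pi^2$, so
\[
a=\frac{w^3}3,\qquad b=\frac{w^2+c^2}2.
\]
Decomposition into representations of $\mathrm{SU}(2)$ shows that the eigenvalues of $L-sW$ are
\[
l-s(w\pm c)\qquad\text{and}\qquad\pm\sqrt{l^2-2ksc+s^2c^2}-sw,
\]
where $l=1,2,\dots$ and $k=-l+2,-l+4,\dots,l-2$. Each has multiplicity $l$.

If $w=0$, then $N(\lambda)=\sum_{l<|c|\lambda}l=\frac12c^2\lambda^2+O(\lambda)$. This confirms the sign and size of the Chern--Simons term.

If $w=1$ and $c=0$, then $\Pi=\Sigma$ has measure $8\pi^3$, and $T=J=2\pi$, $\beta=\pi$, $m=4$, $q=0$. So $Q(\lambda,0)=\lceil\lambda\rceil-\lambda-\frac12$, in agreement with
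\[
N(\lambda)=\sum_{l<\lambda}l(l+1)=\tfrac13\lambda^3+(\lceil\lambda\rceil-\lambda)\lambda^2+O(\lambda).
\]
Now keep $W=I$ and add $\frac12\sigma_0^3$ to $L$. The component $n_3$ is constant along geodesics, so $q=-\pi n_3$, which is uniformly distributed over $[-\pi,\pi]$. Hence $Q\equiv0$, and \eqref{twoterm} holds although every trajectory is periodic.

\medskip
\textbf{The torus.} This example is modelled on the antisymmetric potentials of \cite{ELP}. On $\mathbb R^3/(2\pi\mathbb Z)^3$ let
\[
L=-i\sigma_0^\alpha\frac\partial{\partial x^\alpha}+\frac12\sigma_0^3,\qquad W=(\sin x^3)I.
\]
Separate variables by putting $v=e^{i(k_1x^1+k_2x^2-x^3/2)}u(x^3)$. Then $u$ must be $2\pi$-antiperiodic and satisfy $u'=Gu$, where $G(t)=i\sigma_0^3(\lambda\sin t-k_1\sigma_0^1-k_2\sigma_0^2)$. For real $\lambda$ we have $G(-t)=G(t)^*$. So the fundamental matrix $\Psi$ with $\Psi(0)=I$ satisfies $\Psi(-t)^{-1}=\Psi(t)^*$. The monodromy matrix $\Psi(\pi)\Psi(\pi)^*$ is positive and cannot have the eigenvalue $-1$. Thus \eqref{problem} has no real eigenvalues, although $\int_M|w|^3\dv>0$. The signed count is zero, in agreement with $a=b=0$.

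\begin{thebibliography}{99}

\bibitem{APS} M.~F.~Atiyah, V.~K.~Patodi and I.~M.~Singer, Spectral asymmetry and Riemannian geometry III, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{79} (1976), 71--99.

\bibitem{AFV} Z.~Avetisyan, Y.-L.~Fang and D.~Vassiliev, Spectral asymptotics for first order systems, arXiv:1512.06281.

\bibitem{ASV} Z.~Avetisyan, J.~Sj\"ostrand and D.~Vassiliev, The second Weyl coefficient for a first order system, arXiv:1801.00757.

\bibitem{BLP} B.~Booss-Bavnbek, M.~Lesch and J.~Phillips, Unbounded Fredholm operators and spectral flow, \emph{Canad. J. Math.} \textbf{57} (2005), 225--250.

\bibitem{CV} M.~Capoferri and D.~Vassiliev, Global propagator for the massless Dirac operator and spectral asymptotics, arXiv:2004.06351.

\bibitem{CDVa} O.~Chervova, R.~J.~Downes and D.~Vassiliev, The spectral function of a first order elliptic system, \emph{J. Spectr. Theory} \textbf{3} (2013), 317--360.

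\bibitem{CDVb} O.~Chervova, R.~J.~Downes and D.~Vassiliev, Spectral theoretic characterization of the massless Dirac operator, \emph{J. London Math. Soc.} \textbf{89} (2014), 301--320.

\bibitem{DV} R.~J.~Downes and D.~Vassiliev, Spectral theoretic characterization of the massless Dirac action, arXiv:1401.1951.

\bibitem{ELP} D.~M.~Elton, M.~Levitin and I.~Polterovich, Eigenvalues of a one-dimensional Dirac operator pencil, arXiv:1303.2185.

\bibitem{FV} Y.-L.~Fang and D.~Vassiliev, Analysis as a source of geometry: a non-geometric representation of the Dirac equation, \emph{J. Phys. A} \textbf{48} (2015), 165203.

\bibitem{Islam} O.~Islam, A Gutzwiller trace formula for Dirac operators on a stationary spacetime, arXiv:2109.09219.

\bibitem{Ivrii} V.~Ivrii, \emph{Microlocal analysis and precise spectral asymptotics}, Springer, 1998.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1995.

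\bibitem{Lax} P.~D.~Lax, Asymptotic solutions of oscillatory initial value problems, \emph{Duke Math. J.} \textbf{24} (1957), 627--646.

\bibitem{LS} L.~Li and A.~Strohmaier, The local counting function of operators of Dirac and Laplace type, arXiv:1509.00198.

\bibitem{MF} V.~P.~Maslov and M.~V.~Fedoriuk, \emph{Semi-classical approximation in quantum mechanics}, Reidel, 1981.

\bibitem{PP} V.~Petkov and G.~Popov, Semi-classical trace formula and clustering of eigenvalues for Schr\"odinger operators, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{68} (1998), 17--83.

\bibitem{SV} Yu.~Safarov and D.~Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.

\bibitem{Savale} N.~Savale, Asymptotics of the eta invariant, arXiv:1403.7020.

\bibitem{Taubes} C.~H.~Taubes, Asymptotic spectral flow for Dirac operators, arXiv:math/0612126.

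\bibitem{Vilenkin} A.~Vilenkin, Equilibrium parity-violating current in a magnetic field, \emph{Phys. Rev. D} \textbf{22} (1980), 3080--3084.

\end{thebibliography}

\end{document}
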